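\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Superlinear Lower Bounds for\\ Approximate Vertex Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unweighted graph with $k$ terminals of degree one has an exact cut sparsifier with $\poly(k)$ edges. Liu (ITCS 2023) asked whether approximation can bring the size down to $\Ot(k/\poly(\eps))$. We show that for unweighted sparsifiers it cannot, even if any constant approximation factor is allowed. For $q$ up to $\Theta(\sqrt{\log k}/\log\log k)$ we construct graphs in which every quality-$q$ cut sparsifier, with arbitrary Steiner vertices, has total edge weight $k\cdot 2^{\Omega(\sqrt{\log k}/q)}$. Its flows also need paths of $2^{\Omega(\sqrt{\log k}/q)}$ edges, so undirected graphs have no constant-quality flow emulators with polylogarithmically many hops. Finally, every $(1+\eps)$-quality sparsifier obtained by contraction and reweighted edge sampling needs $k\cdot 2^{\Omega(1/\eps)}$ vertices in the worst case.
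\end{abstract}

\section{Introduction}

A vertex sparsifier replaces a large graph $G$ by a small graph $H$ that behaves in the same way on a set $\T$ of $k$ terminals. For cuts \cite{Moitra09,LM10}, we say that $H$ has \emph{quality} $q$ if it preserves the minimum cut between $S$ and $\T\setminus S$ within a factor $q$, for every $S\subseteq\T$. Sparsifiers are most useful when their size is nearly linear in $k$, because they can then be applied recursively to the pieces of a decomposition.

The most favorable general setting is that of unweighted graphs whose terminals have degree one. It arises whenever the terminals stand for the boundary edges of a piece. Here Kratsch and Wahlstr\"om \cite{KW12} obtain quality $1$ with $O(k^3)$ edges. If only cuts with at most $c$ edges matter, one gets the connectivity-$c$ mimicking networks of \cite{CDL21}, and Liu \cite{Liu23} shows that $O(kc^2)$ edges suffice for degree-one terminals. These sparsifiers are unweighted multigraphs, and their size is their number of edges.

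Liu closes his introduction by asking for $(1+\eps)$-quality sparsifiers with $\Ot(k/\poly(\eps))$ edges. He suggests combining a cover of the small cuts with edge sampling, and notes that the direct attempt seems to fail. The target is plausible: it is attained for electrical flows by sparsified Schur complements, and for cuts in planar graphs \cite{CT25}.

We prove that it is not attained by unweighted sparsifiers of any constant quality, nor by any combination of contraction and sampling. Our hard instances are dual graphs of hyperplane arrangements.

\subsection{Our Results}

Write $w(H)$ for the total edge weight of $H$. For an unweighted multigraph this is the number of edges. Our first theorem makes no assumption on how $H$ is built.

\begin{theorem}\label{thm:weight}
Let $k\ge16$ and $1\le q\le \sqrt{\ln k}/(200\ln\ln k)$, and put
\[
L=\exp\bigl(\sqrt{\ln k}/(40q)\bigr).
\]
There is an unweighted multigraph $G$ with at most $k^2$ edges and $k$ terminals of degree one such that every quality-$q$ cut sparsifier $H$ of $G$ has $w(H)\ge kL$.
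\end{theorem}

In particular, any set of edges of $G$ that contains a $q$-approximate minimum cut for every terminal bipartition has size at least $kL$, as one sees by contracting all other edges. At the other end of the range, total weight $k\log^{O(1)}k$ forces quality $\Omega(\sqrt{\log k}/\log\log k)$. A bound of this order was known for capacitated graphs when Steiner vertices are forbidden \cite{MM10}.

Theorem~\ref{thm:weight} follows from a stronger statement about flows.

\begin{theorem}\label{thm:hops}
The graph $G$ in Theorem~\ref{thm:weight} can be chosen so that the following holds. For every quality-$q$ cut sparsifier $H$ of $G$, there is a single-commodity demand on $\T$, routable in $G$, such that every flow $g$ routing it in $H$ has $\sum_e|g(e)|\ge kL$.
\end{theorem}

Such a demand ships at most $k/2$ units, so its paths in $H$ have at least $2L$ edges on average. Now let $H$ be $G$ together with any number of new vertices and weighted shortcut edges. If the shortcuts raise terminal cuts by only a constant factor, some flow still needs $2^{\Omega(\sqrt{\log k})}$ hops. Allowing congestion $\kappa$ in $H$ only replaces $q$ by $\kappa q$.

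The lower bound also applies to approximate connectivity-$c$ mimicking networks.

\begin{corollary}\label{cor:c}
Fix $q\ge1$. For all sufficiently large $c$ and all $k\ge c$, there is an unweighted multigraph with $k$ terminals of degree one whose quality-$q$ connectivity-$c$ mimicking networks all have total weight $k\cdot2^{\Omega(\sqrt{\log c}/q)}$.
\end{corollary}

Sampling reduces the number of edges while roughly preserving total weight, so Theorem~\ref{thm:weight} does not exclude it. Our last theorem counts vertices. It concerns \emph{contraction-based} sparsifiers (Definition~\ref{def:contraction}), which include everything obtained by repeated contraction and cut-preserving edge sampling.

\begin{theorem}\label{thm:vertices}
There is a constant $C$ such that for all $0<\eps\le1/C$ and $k\ge2^{C/\eps^2}$, there is an unweighted multigraph with $k$ terminals of degree one whose contraction-based cut sparsifiers of quality $1+\eps$ all have at least $k\cdot2^{1/(C\eps)}$ vertices.
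\end{theorem}

Taking $\eps=\Theta(1/\sqrt{\log k})$ rules out $k\cdot\poly(\log k,1/\eps)$ vertices for this class. One case of Liu's question is not settled here: sparsifiers that are not contraction-based and also have superpolylogarithmic average edge weight.

\subsection{Related work}

\paragraph{Cut sparsification and mimicking networks.}
Without Steiner vertices, quality $O(\log k/\log\log k)$ is achievable \cite{Moitra09,LM10,CLLM10,MM10}. In terms of the total terminal degree, Chuzhoy \cite{Chu12} obtained constant quality with cubic size, and \cite{KW12} obtained quality $1$. The latter construction was recently derandomized \cite{KK26}, and polynomial size is now known for multicuts as well \cite{SX26}. See \cite{ESW26} for a recent account.

\paragraph{Lower bounds with Steiner vertices.}
The closest earlier result that we know is due to Chen and Tan \cite{CT25}. They show that contraction-based $(1+\eps)$-quality cut sparsifiers of capacitated quasi-bipartite graphs can need $k^{\widetilde\Omega(1/\eps)}$ vertices. A bound of that form is impossible for degree-one terminals, by \cite{KW12}. Chen, Tan and Yang \cite{CTY26} prove polylogarithmic quality lower bounds for contraction-based sparsifiers of multicommodity flows.

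\paragraph{Routing with few hops.}
Tree sparsifiers \cite{Racke02} and low-step flow emulators \cite{HHLRS24} shorten flow paths at the price of a superconstant loss in congestion. Theorem~\ref{thm:hops} shows that such a loss is necessary for polylogarithmically many hops, already for one commodity.

\paragraph{Sources of the techniques.}
Viewing vector fields as flows is classical \cite{Strang83}. Minimum cuts in duals of arrangements have been used to approximate minimal surfaces \cite{Sullivan90,KG04}. Taking signed sums of cheap cuts is related to the hypercube and Lipschitz extension lower bounds of \cite{CLLM10,MM10}, and the use of many nearly orthogonal directions recalls the Ruzsa--Szemer\'edi graphs of \cite{FLNRRS02}. Lemma~\ref{lem:offsets} is a variant of the fact that random hyperplanes encode distances \cite{PV14}.

\subsection{Future directions}

\paragraph{General weighted sparsifiers.}
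Does Theorem~\ref{thm:vertices} hold for arbitrary weighted $H$? A near-linear construction would have to go beyond contraction and sampling, and would have to use heavy edges.

\paragraph{The right exponent.}
Our graphs use $2^{\Theta(d)}$ hyperplanes in dimension $d$ and have size $2^{\Theta(d^2)}$, which is where $\sqrt{\log k}$ comes from. We do not know whether this exponent is optimal for constant $q$.

\section{Preliminaries}

\subsection{Terminals, cuts and flows}

Graphs are undirected, may have parallel edges, and have positive edge weights $w(e)$. For $U\subseteq V(G)$, let $\cut_G(U)$ be the weight of the edges leaving $U$. For $S\subseteq\T$, let $\mincut_G(S)=\min\{\cut_G(U):U\cap\T=S\}$.

\begin{definition}[Cut sparsifier]
A graph $H$ containing $\T$ is a \emph{quality-$q$ cut sparsifier} of $G$ if
\[
\mincut_G(S)\le\mincut_H(S)\le q\cdot\mincut_G(S)\quad\text{for all }S\subseteq\T.
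\]
It is a \emph{quality-$q$ connectivity-$c$ mimicking network} if this holds with each $\mincut$ replaced by $\min(c,\mincut)$.
\end{definition}

\begin{definition}[Contraction-based]\label{def:contraction}
A sparsifier $H$ of $G$ is \emph{contraction-based} if there is a random map $\pi:V(G)\to V(H)$, fixing every terminal, such that
\[
\mathbb{E}\,\cut_G(\pi^{-1}(U))\le\cut_H(U)\quad\text{for all }U\subseteq V(H).
\]
\end{definition}

Contractions, arbitrary identifications of vertices, and their convex combinations satisfy this condition. So does an edge sparsifier \cite{BK96}, scaled so that no cut decreases, with $\pi$ the identity. The condition is preserved under composition.

A \emph{flow} is an antisymmetric function $g$ on oriented edges that satisfies $|g(e)|\le w(e)$ and is conserved at nonterminals. It \emph{routes} the demand $b\in\R^\T$, where $b(t)$ is the net flow into $t$. We write $\|g\|_1=\sum_e|g(e)|$, counting each edge once. For every function $y$ on the vertices,
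\begin{equation}\label{eq:parts}
\sum_{e=(u,v)}g(e)\bigl(y(v)-y(u)\bigr)=\sum_{t\in\T}b(t)y(t).
\end{equation}
By the max-flow min-cut theorem, $b$ is routable if and only if $|b(S)|\le\mincut(S)$ for all $S\subseteq\T$. Hence a demand routable in $G$ is routable in every cut sparsifier of $G$.

Lower bounds add over disjoint unions.

\begin{lemma}[Disjoint unions]\label{lem:union}
Let $G$ be the disjoint union of connected graphs $G_j$ with nonempty terminal sets $\T_j$. Every quality-$q$ cut sparsifier $H$ of $G$ contains vertex-disjoint subgraphs $H_j$, each a union of components of $H$, such that $H_j$ is a quality-$q$ cut sparsifier of $G_j$. The same holds for contraction-based sparsifiers and for connectivity-$c$ mimicking networks.
\end{lemma}
\begin{proof}
Let $H_j$ be the union of the components of $H$ that meet $\T_j$. Since $\mincut_G(\T_j)=0$, also $\mincut_H(\T_j)=0$, so $H_j$ contains no other terminals. Thus the $H_j$ are disjoint, and $\mincut_H(S)=\mincut_{H_j}(S)$ for $S\subseteq\T_j$. In the contraction-based case, $\cut_H(V(H_j))=0$ and the connectivity of $G_j$ force $\pi$ to map $G_j$ into $H_j$ almost surely. We may therefore restrict $\pi$ to $G_j$.
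\end{proof}

To \emph{pad} a graph with $k_0\le k$ terminals, we take $\lfloor k/k_0\rfloor\ge k/(2k_0)$ disjoint copies of it. We then add isolated edges, each with one terminal endpoint, until there are exactly $k$ terminals.

\subsection{Arrangements and concentration}

Throughout, $K=[-\frac12,\frac12]^d$, and \emph{area} means $(d-1)$-dimensional volume.

\begin{lemma}[Cube slicing \cite{Hensley79,Ball86}]\label{lem:slice}
Every hyperplane section of $K$ has area at most $\sqrt2$. Every section through the origin has area at least $1$.
\end{lemma}

Any $N$ hyperplanes divide $\R^{d-1}$ into at most
\[
\Phi=\sum_{j=0}^{d-1}\binom Nj
\]
regions \cite{Matousek02}. We have $\Phi\le(N+1)^{d-1}$, and $\Phi\le(eN/(d-1))^{d-1}$ when $N\ge d$.

We use two standard Chernoff bounds. A sum of $m$ independent uniform signs exceeds $t>0$ with probability at most $e^{-t^2/(2m)}$. A sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. The following routine lemma is proved in Appendix~\ref{app}.

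\begin{lemma}[Spread directions]\label{lem:normals}
Fix an integer $R\ge2$ and let $\gamma=R^{-5}/2$. For all sufficiently large $d$ and $N=R^d$, there are unit vectors $u_1,\dots,u_N\in\R^d$ such that:
\begin{enumerate}
\item $|\ip{u_i}{u_j}|\le1-\gamma$ for all $i\ne j$;
\item for every unit vector $v$, at most $N/10$ indices have $|\ip{u_i}{v}|>5/\sqrt d$, and at most $N/5$ have $|\ip{u_i}{v}|<1/(5\sqrt d)$.
\end{enumerate}
\end{lemma}

\section{Lower Bounds from Hyperplane Arrangements}

\subsection{Overview of proof}

We slice the cube by $N$ hyperplanes. Each cell becomes a vertex, and neighboring cells are joined by a number of edges proportional to the area of their common face. Terminals are attached along the boundary of the cube. Each hyperplane then gives a terminal cut, these cuts are edge-disjoint, and together they have about $N/\poly(d)$ times as many edges as there are terminals. Constant vector fields give flows.

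For Theorems~\ref{thm:weight} and~\ref{thm:hops}, the normals are random sign vectors. The flow in any one coordinate direction then nearly saturates all $N$ cuts at once. A sparsifier of small total weight must place many of the corresponding cuts on a single edge. But many random sign vectors cannot be aligned in most coordinates, so their contributions on that edge largely cancel. By \eqref{eq:parts}, this cancellation is incompatible with routing all $d$ coordinate flows.

For Theorem~\ref{thm:vertices}, we use more hyperplanes and give them random offsets. A nearly minimum cut must follow its hyperplane on most of its area. Two points merged by a contraction therefore cannot usually be separated by many hyperplanes, and so they are close together. A volume computation finishes the proof.

\subsection{The arrangement graph}

Let $d\ge2$, and let $\A$ consist of $N$ distinct hyperplanes $h_i=\{x:\ip{u_i}{x}=\beta_i\}$ with unit normals $u_i$, none containing a facet of $K$. Let $A_i$ be the area of $h_i\cap K$. The \emph{cells} are the components of $\operatorname{int}K\setminus\bigcup_ih_i$. A $(d-1)$-dimensional face of a cell is \emph{outer} if it lies on the boundary of $K$. Otherwise it is \emph{inner}, and it is shared by two cells and lies on exactly one $h_i$. Each $h_i$ and each facet of $K$ contains at most $\Phi$ faces.

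\begin{definition}[Arrangement graph]
For $\Lambda\ge\Phi$, the unweighted multigraph $G(\A,\Lambda)$ has one nonterminal for each cell. An inner face of area $\alpha$ contributes $\lceil\Lambda\alpha\rceil$ parallel edges between its two cells. An outer face of area $\alpha$ contributes $\lceil d\Lambda\alpha\rceil$ terminals, each joined to its cell by one edge.
\end{definition}

This graph is connected. The boundary of $K$ has area $2d$ and contains at most $2d\Phi$ faces, so the number $k_0$ of terminals satisfies
\begin{equation}\label{eq:k0}
2d^2\Lambda\le k_0\le3d^2\Lambda.
\end{equation}
Let $\sigma_i$ be $1$ on the cells where $\ip{u_i}{x}>\beta_i$ and $0$ on the others. A terminal inherits the value of its cell. Put $S_i=\{t\in\T:\sigma_i(t)=1\}$. The function $\sigma_i$ changes only across faces on $h_i$, so
\begin{equation}\label{eq:cheap}
\mincut_{G(\A,\Lambda)}(S_i)\le\Lambda A_i+\Phi.
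\end{equation}

\begin{lemma}[Constant fields]\label{lem:field}
Let $v\in\R^d$ satisfy $\|v\|_\infty\le d$ and $|\ip{u_i}{v}|\le1$ for all $i$. Then $G(\A,\Lambda)$ has a flow that sends $\Lambda\alpha\ip{u_i}{v}$ units across each inner face of area $\alpha$ on $h_i$, from the side $\sigma_i=0$ to the side $\sigma_i=1$.
\end{lemma}
\begin{proof}
Across every face, inner or outer, send the flux of the constant field $\Lambda v$, divided equally among the edges of that face. The assumptions on $v$ put at most one unit on each edge. The divergence theorem gives conservation at each cell.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:weight} and~\ref{thm:hops}}

We first choose normals whose signed sums always cancel.

\begin{lemma}\label{lem:signs}
Let $N\ge4$, $q\ge1$ and $d=\lceil64q^2\ln(4N)\rceil$. There are pairwise nonparallel $f_1,\dots,f_N\in\{\pm1\}^d$ such that every $z\in\{-1,0,1\}^N$ with $s\ge64q^2$ nonzero entries satisfies
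\[
\Bigl\|\sum_iz_if_i\Bigr\|_1\le\frac{sd}{4q}.
\]
\end{lemma}
\begin{proof}
Choose the $f_i$ independently and uniformly. Fix $z$ with $s\ge1$ nonzero entries and $\xi\in\{\pm1\}^d$. Then $\ip{\xi}{\sum_iz_if_i}$ is a sum of $sd$ independent signs. It exceeds
\[
t_s=\sqrt{2sd\,(d+s\ln(4N))}
\]
with probability at most $e^{-d}(4N)^{-s}$. There are at most $(2N)^s2^d$ such pairs $(z,\xi)$. Summing over $s$, the probability that $\|\sum_iz_if_i\|_1>t_s$ for some $z$ is at most $(2/e)^d$.

Two of the vectors are parallel with probability at most $N^22^{-d}\le2^{-d/2}$. These two probabilities sum to less than $1$, so some choice avoids both events. For $s\ge64q^2$,
\[
\Bigl(\frac{t_s}{sd}\Bigr)^2=\frac2s+\frac{2\ln(4N)}d\le\frac1{16q^2}.\qedhere
\]
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
With $N,q,d,f_i$ as in Lemma~\ref{lem:signs}, let $\A$ consist of the hyperplanes through the origin with normals $u_i=f_i/\sqrt d$. Let $G_0=G(\A,\Phi)$, and let $k_0$ be its number of terminals. For every quality-$q$ cut sparsifier $H$ of $G_0$, there is a demand routable in $G_0$ such that every flow $g$ routing it in $H$ has
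\[
\|g\|_1\ge\frac{k_0N}{384q^2d^2}.
\]
\end{lemma}
\begin{proof}
Put $W=\Phi\sum_iA_i$. Lemma~\ref{lem:slice} gives $W\ge N\Phi$.

\paragraph{Flows in $G_0$.}
For $a\in[d]$, apply Lemma~\ref{lem:field} to $v=\sqrt d\,e_a$, and let $b_a$ be the demand that this flow routes. Define
\[
y_a=\sum_if_{i,a}\,\sigma_i.
\]
An inner face of area $\alpha$ on $h_i$ carries $\Phi\alpha f_{i,a}$ units, and $y_a$ changes across it by $f_{i,a}$. The function $y_a$ is constant along terminal edges. Since $f_{i,a}^2=1$, identity \eqref{eq:parts} gives
\begin{equation}\label{eq:value}
\sum_{t\in\T}b_a(t)y_a(t)=W\quad\text{for every }a\in[d].
\end{equation}

\paragraph{Cuts in $H$.}
Let $\chi_i:V(H)\to\{0,1\}$ be the indicator of a minimum cut for $S_i$, so that $\chi_i=\sigma_i$ on $\T$. For an edge $e$ of $H$, let $s_e$ be the number of these $N$ cuts that contain $e$. By \eqref{eq:cheap},
\begin{equation}\label{eq:budget}
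\sum_ew(e)s_e=\sum_i\mincut_H(S_i)\le q(W+N\Phi)\le2qW.
\end{equation}
Define $Y:V(H)\to\R^d$ by $Y(v)=\sum_i\chi_i(v)f_i$. Its $a$th coordinate equals $y_a$ on $\T$.

For $e=(u,v)$, the vector $\Delta_e=Y(v)-Y(u)$ is a signed sum of $s_e$ of the $f_i$. Call $e$ \emph{crowded} if $s_e\ge64q^2$. If $e$ is crowded, then $\|\Delta_e\|_1\le s_ed/(4q)$ by Lemma~\ref{lem:signs}. Otherwise $\|\Delta_e\|_\infty\le64q^2$.

\paragraph{Comparing the two.}
Each $b_a$ is routable in $H$. Let $g_a$ route it with $\|g_a\|_1$ as small as possible. Apply \eqref{eq:parts} in $H$ to $g_a$ and the $a$th coordinate of $Y$, and sum over $a$. Using \eqref{eq:value}, $|g_a(e)|\le w(e)$ and \eqref{eq:budget}, we get
\begin{align*}
dW=\sum_e\sum_ag_a(e)\Delta_{e,a}
&\le\sum_{e\text{ crowded}}w(e)\frac{s_ed}{4q}+64q^2\sum_a\|g_a\|_1\\
&\le\frac{dW}2+64q^2\sum_a\|g_a\|_1.
\end{align*}
Hence some $a$ has $\|g_a\|_1\ge W/(128q^2)$. Finally, $W\ge N\Phi\ge Nk_0/(3d^2)$ by \eqref{eq:k0}.
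\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:weight} and~\ref{thm:hops}]
The assumptions imply $\ln k\ge200^2$ and $L\ge(\ln k)^5$. Take $N=\lfloor L^2\rfloor$ in Lemma~\ref{lem:key}. Then $\ln N\le\sqrt{\ln k}/(20q)$, and so
\[
d\le130q^2\ln N\le\ln k.
\]
By \eqref{eq:k0}, $k_0\le3d^2(N+1)^{d-1}\le N^{3d}$. Therefore $\ln k_0\le390q^2\ln^2N\le\ln k$.

Pad $G_0$ to a graph $G$ with $k$ terminals. Each copy has at most $(\sqrt2+1)N\Phi+k_0\le Nk_0$ edges, so $G$ has at most $Nk\le k^2$ edges.

Let $H$ be a quality-$q$ cut sparsifier of $G$. Split it by Lemma~\ref{lem:union}, apply Lemma~\ref{lem:key} to each copy of $G_0$, and add the resulting demands. Every flow $g$ routing the sum in $H$ has
\[
\|g\|_1\ge\frac k2\cdot\frac N{384q^2d^2}\ge\frac{kL^2}{1536\ln^3k}\ge kL.
\]
This is Theorem~\ref{thm:hops}. Such a flow exists and satisfies $\|g\|_1\le w(H)$, which gives Theorem~\ref{thm:weight}.
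\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:c}]
Take the graph of Theorem~\ref{thm:weight} with $k'=\lfloor c/q\rfloor$ terminals and pad it to $k$ terminals. By Lemma~\ref{lem:union}, a connectivity-$c$ mimicking network contains disjoint ones for the copies. In a copy, $q\cdot\mincut(S)\le qk'/2<c$ for every $S$, so truncation at $c$ has no effect. Each part is thus a quality-$q$ cut sparsifier, and Theorem~\ref{thm:weight} applies to it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertices}}

Fix $R=12000$, and let $\gamma$ be the constant of Lemma~\ref{lem:normals}. Set
\[
d=\Bigl\lfloor\frac{\gamma}{480000\,\eps}\Bigr\rfloor,\qquad N=R^d,\qquad\Lambda=\Phi/\eps.
\]
By taking $C$ large, we may assume that $d$ exceeds any given constant. Let $u_1,\dots,u_N$ be the vectors of Lemma~\ref{lem:normals}. We now choose the offsets $\beta_i$.

For distinct $x,x'\in K$, put $t(x,x')=5\|x-x'\|_2/\sqrt d$, which is at most $5$. Let $Z(x,x')$ be the number of hyperplanes that separate $x$ from $x'$ and lie within distance $t(x,x')$ of both. Call the pair \emph{weakly separated} if $Z(x,x')\le Nt(x,x')/500$.

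\begin{lemma}\label{lem:offsets}
The offsets can be chosen so that the weakly separated pairs have volume at most $(2000d/N)^d$ in $K\times K$.
\end{lemma}
\begin{proof}
Choose the $\beta_i$ independently and uniformly from $[-\frac52,\frac52]$. Almost surely no $h_i$ contains a facet of $K$.

Fix $x\ne x'$ and write $t=t(x,x')$. Points of $K$ have norm at most $\sqrt d/2$. Apply Lemma~\ref{lem:normals} to the directions of $x$, $x'$ and $x-x'$. It shows that at least $N(1-\frac3{10}-\frac15)=N/2$ indices satisfy
\[
|\ip{u_i}{x}|\le\tfrac52,\qquad|\ip{u_i}{x'}|\le\tfrac52,\qquad t/25\le|\ip{u_i}{x-x'}|\le t.
\]
For each such index, $h_i$ separates the two points with probability at least $t/125$. When it does, it lies within distance $t$ of both. So $Z(x,x')$ is a sum of independent indicators with mean at least $Nt/250$, and the pair is weakly separated with probability at most $e^{-Nt/2000}$.

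Let $\omega_d\le(5/\sqrt d)^d$ be the volume of the unit ball. The expected volume of the weakly separated pairs is at most
\[
\int_{\R^d}\exp\Bigl(-\frac{N\|z\|_2}{400\sqrt d}\Bigr)dz=d!\,\omega_d\Bigl(\frac{400\sqrt d}N\Bigr)^d\le\Bigl(\frac{2000d}N\Bigr)^d.\qedhere
\]
\end{proof}

Fix such offsets and let $G_0=G(\A,\Lambda)$. We view a function on the vertices of $G_0$ as a function on almost all of $K$ that is constant on each cell. The next lemma says that a nearly minimum cut for $S_i$ stays close to $h_i$.

\begin{lemma}[Stability]\label{lem:stable}
Let $X\subseteq V(G_0)$ satisfy $X\cap\T=S_i$, and let $\chi$ be its indicator. Write $\cut_{G_0}(X)=\Lambda(A_i+\delta)$. For every $\tau>0$, the points $x\in K$ within distance $\tau$ of $h_i$ for which $\chi(x)\ne\sigma_i(x)$ have volume at most $2\tau\delta/\gamma$.
\end{lemma}
\begin{proof}
For each face, either all or none of its edges leave $X$. Call the face \emph{cut} in the first case. Let $P$, $Q$ and $Q'$ be the total areas of the cut faces on $h_i$, the other cut inner faces, and the cut outer faces, respectively. Then
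\[
A_i+\delta\ge P+Q+dQ'.
\]

Consider the lines parallel to $u_i$, measured by area on $h_i$. Almost every such line that meets $K$ enters through an outer face, crosses a sequence of cells and inner faces, and leaves through an outer face. It thus traces a path between two terminals. If the line meets $h_i\cap K$, exactly one of these terminals is in $S_i$, so the line crosses a cut face. Projection along $u_i$ multiplies areas on $h_j$ by $|\ip{u_i}{u_j}|\le1-\gamma$ for $j\ne i$. Hence
\[
A_i\le P+(1-\gamma)Q+Q'.
\]
Subtracting gives $Q+Q'\le\delta/\gamma$.

Now suppose that a line contains a point where $\chi\ne\sigma_i$. The two functions agree at both ends of its path, so their agreement changes at least twice. The line crosses $h_i$ only once. Some change therefore occurs at another face, where $\sigma_i$ does not change, and that face is cut. So these lines have measure at most $Q+Q'$. Each has length $2\tau$ within distance $\tau$ of $h_i$.
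\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $H$ be a contraction-based cut sparsifier of $G_0$ with quality $1+\eps$ and $n$ vertices.

\paragraph{Fixing one map.}
Let $U_i\subseteq V(H)$ be a minimum cut for $S_i$. By Definition~\ref{def:contraction}, some outcome $\pi$ satisfies
\[
\sum_i\cut_{G_0}(\pi^{-1}(U_i))\le\sum_i\cut_H(U_i).
\]
Let $\chi_i$ be the indicator of $\pi^{-1}(U_i)$, and write the size of this cut as $\Lambda(A_i+\delta_i)$. By \eqref{eq:cheap}, $\cut_H(U_i)\le(1+\eps)\Lambda(A_i+\eps)$. Lemma~\ref{lem:slice} now gives
\[
\sum_i\delta_i\le\eps\sum_iA_i+(1+\eps)\eps N\le4\eps N.
\]

\paragraph{Half of the points have few errors.}
Let $E_\tau(x)$ count the indices $i$ such that $h_i$ is within distance $\tau$ of $x$ and $\chi_i(x)\ne\sigma_i(x)$. Lemma~\ref{lem:stable} gives $\int_KE_\tau\le8\tau\eps N/\gamma$.

Consider the scales $\tau=2^j/N$ for $0\le j\le\lceil\log_2(5N)\rceil$. There are at most $15d$ of them. Call $x$ \emph{good} if $E_\tau(x)\le N\tau/2000$ at every scale. By Markov's inequality, the points that are not good have volume at most
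\[
15d\cdot\frac{16000\,\eps}{\gamma}\le\frac12.
\]

\paragraph{Merged good points are weakly separated.}
Let $x\ne x'$ be good points whose cells have the same image under $\pi$, and write $t=t(x,x')$. Then $\chi_i(x)=\chi_i(x')$ for all $i$, so every hyperplane that separates them is an error at one of them. If $\tau$ is the smallest scale with $\tau\ge t$, it follows that
\[
Z(x,x')\le E_\tau(x)+E_\tau(x')\le N\tau/1000.
\]
If $\tau=1/N$, this forces $Z(x,x')=0$. Otherwise $\tau\le2t$, and $Z(x,x')\le Nt/500$. In both cases the pair is weakly separated.

\paragraph{Counting vertices.}
The map $\pi$ splits the good points into at most $n$ classes of total volume at least $1/2$. By Cauchy--Schwarz, the pairs that lie in a common class have volume at least $1/(4n)$. Lemma~\ref{lem:offsets} therefore gives
\[
n\ge\frac14\Bigl(\frac N{2000d}\Bigr)^d.
\]
For large $d$ we have $\Phi\le(3N/d)^{d-1}$, so \eqref{eq:k0} gives $k_0\le3d^2\eps^{-1}(3N/d)^{d-1}$. Since $N=12000^d$ and $\eps=\Theta(1/d)$,
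\[
\frac n{k_0}\ge\frac{\eps N}{4d^3\,6000^d}=\frac{\eps\,2^d}{4d^3}\ge2^{d/2+1}.
\]
Also $k_0\le2^{O(d^2)}\le2^{C/\eps^2}\le k$ when $C$ is large enough. Pad $G_0$ to $k$ terminals. By Lemma~\ref{lem:union}, every contraction-based cut sparsifier of quality $1+\eps$ for the padded graph has at least $k\cdot2^{d/2}\ge k\cdot2^{1/(C\eps)}$ vertices.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ball86} K. Ball. Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.} 97, 1986.
\bibitem{BK96} A. Bencz\'ur and D. Karger. Approximating $s$-$t$ minimum cuts in $\Ot(n^2)$ time. STOC 1996.
\bibitem{CDL21} P. Chalermsook, S. Das, Y. Kook, B. Laekhanukit, Y. P. Liu, R. Peng, M. Sellke and D. Vaz. Vertex sparsification for edge connectivity. SODA 2021.
\bibitem{CLLM10} M. Charikar, T. Leighton, S. Li and A. Moitra. Vertex sparsifiers and abstract rounding algorithms. FOCS 2010.
\bibitem{CT25} Y. Chen and Z. Tan. Cut-preserving vertex sparsifiers for planar and quasi-bipartite graphs. ICALP 2025.
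\bibitem{CTY26} Y. Chen, Z. Tan and M. Yang. Lower bounds on flow sparsifiers with Steiner nodes. arXiv:2602.12645.
\bibitem{Chu12} J. Chuzhoy. On vertex sparsifiers with Steiner nodes. STOC 2012.
\bibitem{ESW26} E. Eiben, R. Sharma and M. Wahlstr\"om. Quasi-polynomial-sized vertex multicut-mimicking networks and kernelization for Vertex Multiway Cut. arXiv:2611.07880.
\bibitem{FLNRRS02} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
\bibitem{HHLRS24} B. Haeupler, D. E. Hershkowitz, J. Li, A. Roeyskoe and T. Saranurak. Low-step multi-commodity flow emulators. STOC 2024.
\bibitem{Hensley79} D. Hensley. Slicing the cube in $\R^n$ and probability. \emph{Proc. Amer. Math. Soc.} 73, 1979.
\bibitem{KG04} D. Kirsanov and S. Gortler. A discrete global minimization algorithm for continuous variational problems. Harvard technical report, 2004.
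\bibitem{KK26} T. Koana and S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141.
\bibitem{KW12} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: new tools for kernelization. FOCS 2012.
\bibitem{LM10} T. Leighton and A. Moitra. Extensions and limits to vertex sparsification. STOC 2010.
\bibitem{Liu23} Y. P. Liu. Vertex sparsification for edge connectivity in polynomial time. ITCS 2023.
\bibitem{MM10} K. Makarychev and Y. Makarychev. Metric extension operators, vertex sparsifiers and Lipschitz extendability. FOCS 2010; \emph{Israel J. Math.} 212, 2016.
\bibitem{Matousek02} J. Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.
\bibitem{Moitra09} A. Moitra. Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size. FOCS 2009.
\bibitem{PV14} Y. Plan and R. Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.} 51, 2014.
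\bibitem{Racke02} H. R\"acke. Minimizing congestion in general networks. FOCS 2002.
\bibitem{SX26} Z. Sheng and M. Xiao. Polynomial-size multicut-mimicking networks and polynomial kernels for Edge Multiway Cut and Edge Multicut. arXiv:2612.22821.
\bibitem{Strang83} G. Strang. Maximal flow through a domain. \emph{Math. Programming} 26, 1983.
\bibitem{Sullivan90} J. M. Sullivan. \emph{A Crystalline Approximation Theorem for Hypersurfaces}. PhD thesis, Princeton, 1990.
\bibitem{VC71} V. Vapnik and A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.
\end{thebibliography}}

\appendix
\section{Missing Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:normals}}
\begin{proof}
Choose the $u_i$ independently and uniformly from the unit sphere. For a unit vector $v$, the variable $\ip{u_i}{v}$ has second moment $1/d$. Its density on $[-1,1]$ is $c_d(1-s^2)^{(d-3)/2}$, where $c_d\le\sqrt{d/(2\pi)}$.

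A given pair violates the first property with probability at most $\sqrt d\,(2\gamma)^{(d-1)/2}$. A union bound over pairs gives $\sqrt d\,R^{2d-5(d-1)/2}$, which tends to $0$ as $d\to\infty$.

For a fixed unit vector $v$, Chebyshev's inequality and the density bound give
\[
\Pr\bigl[|\ip{u_i}{v}|>5/\sqrt d\bigr]\le0.04,\qquad\Pr\bigl[|\ip{u_i}{v}|<1/(5\sqrt d)\bigr]\le0.16.
\]
Halfspaces in $\R^d$ have VC dimension $d+1$. By the uniform convergence theorem \cite{VC71}, the empirical and true measures of all halfspaces differ by at most $\eta=0.01$, except with probability at most $4(2N+1)^{d+1}e^{-\eta^2N/8}$. This also tends to $0$. Each of the two events above is a disjoint union of two halfspaces, or the complement of such a union. Their empirical frequencies are therefore at most $0.06$ and $0.18$, simultaneously for all $v$.
\end{proof}

\end{document}
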